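\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Quadratic Breathers at Arbitrary Phase Mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct breathers on a plane-wave background in a dispersive quadratic medium, without the cascading approximation. When temporal walk-off dominates, second-harmonic generation supports breathers of any order, which we give in closed form for every phase mismatch, including exact phase matching. Their peak intensity can grow linearly with the number of unstable sidebands, beyond the Peregrine value. We prove that the full coupled equations have exact solutions that follow these breathers with an error inversely proportional to the walk-off. For the synchronized breathers this holds over a distance proportional to the walk-off.
\end{abstract}

\maketitle

In Kerr media, the nonlinear stage of modulation instability (MI) is organized by explicit solutions of the nonlinear Schr\"odinger equation (NLSE). The Akhmediev breather \cite{ak86} grows out of a plane wave, compresses into a pulse train, and returns to the plane wave. Its long-period limit, the Peregrine soliton \cite{pe83}, reaches nine times the background intensity. Both have been observed in fibres and serve as prototypes of rogue waves \cite{ki10,du14}.

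Quadratic media also display MI \cite{tri95}, but the dispersive equations of second-harmonic generation (SHG) are not integrable. Baronio \cite{ba17} obtained approximate Akhmediev and Peregrine waves in the cascading regime, where a large phase mismatch reduces SHG to the NLSE \cite{menyuk94}, and tested them numerically. Later work added walk-off \cite{bcm17} and resonant radiation \cite{bu22}, and the breathers were observed in a LiNbO$_3$ waveguide \cite{sb19}. These results all rest on cascading. The exact rogue waves of three-wave mixing \cite{bcdl13,chen16} concern a different, dispersionless model.

The closest work outside the cascading regime is that of Armaroli \emph{et al.} \cite{ar25}, who studied recurrent MI driven by down-conversion at zero walk-off. For a pure second-harmonic pump they solved a three-mode truncation, and noted that its separatrix is the quadratic analogue of the Akhmediev breather. For a two-colour pump they treated a four-mode truncation numerically and by perturbative averaging. They found that regular dynamics is lost as phase matching is approached.

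In this Letter, we show that strong walk-off gives breathers on a two-colour background at every mismatch. We obtain them in closed form for any number of sideband pairs; the lowest order solves the four-mode model of Ref.~\cite{ar25} exactly. We then compute their spectrum and peak intensity, and prove error bounds in the full SHG equations. To our knowledge, neither such formulas nor such bounds have been available at phase matching.

We use the dimensionless model of Ref.~\cite{ba17} for the fundamental frequency (FF) and second harmonic (SH) envelopes,
\begin{equation}\label{shg}
\begin{aligned}
&iu_{1\xi}-\tfrac{\beta_1}{2}u_{1\tau\tau}+u_2u_1^*e^{-i\delta k\xi}=0,\\
&iu_{2\xi}+ivu_{2\tau}-\tfrac{\beta_2}{2}u_{2\tau\tau}+u_1^2e^{i\delta k\xi}=0.
\end{aligned}
\end{equation}
Here $\xi$ is distance, $\tau$ is retarded time, $\beta_1=\pm1$ and $\beta_2$ are the dispersions, $v$ is the walk-off, and $\delta k$ is the mismatch. The map $(u_1,u_2,\beta_1,\beta_2,\delta k)\to(u_1^*,-u_2^*,-\beta_1,-\beta_2,-\delta k)$ preserves Eqs.~(\ref{shg}). We therefore set $\beta_1=1$, and leave $\beta_2$ and $\delta k$ arbitrary.

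Choose $\kappa>0$ with $\alpha\equiv2\kappa+\delta k>0$, and put $u_1=ue^{i\kappa\xi}$, $u_2=we^{i\alpha\xi}$. For fields of period $2\pi/\Omega$, the coefficients of $e^{ik\tau}$, $k\in\Omega\mathbb Z$, obey
\begin{equation}\label{four}
iu_k'=\lambda_ku_k-(wu^*)_k,\qquad iw_k'=\sigma_kw_k-(u^2)_k,
\end{equation}
where the prime is $d/d\xi$, $\lambda_k=\kappa-k^2/2$ and $\sigma_k=\alpha+vk-\beta_2k^2/2$. The background is the exact plane wave $u=u_b\equiv\sqrt{\kappa\alpha}$, $w=\kappa$. Equations (\ref{four}) are invariant under the phase rotation $(u,w)\to(e^{i\varphi}u,e^{2i\varphi}w)$.

At large $|v|$ the SH sidebands are strongly mismatched, whatever the value of $\delta k$. Dropping them gives the averaged system
\begin{equation}\label{av}
iU_\xi=\kappa U+\tfrac12U_{\tau\tau}-WU^*,\qquad iW'=\alpha W-\langle U^2\rangle,
\end{equation}
where $W=W(\xi)$ and $\langle\cdot\rangle$ is the mean over $\tau$. This step is justified below. Put $x_n=n^2\Omega^2/2$. In Eqs.~(\ref{av}), the $n$th harmonic of the background is unstable when $0<x_n<2\kappa$, with gain $\gamma_n=\sqrt{x_n(2\kappa-x_n)}$. We assume that
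\[
N<\nu\equiv2\sqrt\kappa/\Omega<N+1
\]
for an integer $N\ge1$, so that exactly $N$ sideband pairs are unstable. For any phases $\theta_n$, the ansatz $U=q_0+\sqrt2\sum_{n=1}^Nq_n\cos(n\Omega\tau+\theta_n)$ reduces Eqs.~(\ref{av}) exactly to
\begin{equation}\label{ode}
iq_n'=(\kappa-x_n)q_n-Wq_n^*,\qquad iW'=\alpha W-\sum_{n=0}^Nq_n^2 .
\end{equation}
These equations conserve the power $|W|^2+\sum_n|q_n|^2$.

Equations (\ref{ode}) are a classical $su(1,1)$ member of the Dicke--Gaudin family, whose integrability is known \cite{du04,yu05}; multi-mode solitons of the $su(2)$ version are given in Ref.~\cite{bd12}. The first equation is the defocusing Zakharov--Shabat problem \cite{zs73}, with distance as the independent variable. We take for $W$ a dark multi-soliton and for the sidebands its bound states. The algebra below adapts the binary Darboux method of Refs.~\cite{sz05,ling15}.

For $N=1$, with $x=\Omega^2/2$ and $\gamma=\gamma_1$, the result is, up to a phase rotation,
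\begin{equation}\label{AB}
\begin{aligned}
U&=\sqrt{\alpha/2}\,\big[\sqrt{2\kappa-x}\,\tanh\gamma\xi+i\sqrt x\,\big]
+\sqrt{(\alpha+2x)(2\kappa-x)}\;\frac{\cos\Omega\tau}{\cosh\gamma\xi},\\
W&=\kappa-x+i\gamma\tanh\gamma\xi .
\end{aligned}
\end{equation}
Like the Akhmediev breather, this wave is periodic in $\tau$, localized in $\xi$, and connects the background to a phase-shifted copy of itself. It requires no sign relation between dispersion and mismatch.

For general $N$, choose any $h_n(0)>0$ and define, for $1\le n,m\le N$,
\[
t_n=\frac{x_n}{\gamma_n},\quad h_n=h_n(0)e^{\gamma_n\xi},\quad y_n=\frac{h_n}{1-it_n},\quad d_n=\frac{h_n}{t_n},\quad K_{nm}=\frac{h_nh_m}{t_n+t_m}.
\]
The numbers $t_n$ are positive and increasing, so $K$ is positive definite. With $G=I+K$, $\psi=G^{-1}y$ and $\chi=1-d^T\psi$, the breather of order $N$ is
\begin{equation}\label{NB}
W=\kappa(1+2iy^T\psi),\qquad q_0=u_b\chi,\qquad q_n=\sqrt{2\kappa(\alpha+2x_n)/t_n}\;\psi_n .
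\end{equation}

To verify Eqs.~(\ref{NB}), let $\Lambda$, $\Gamma$ and $T$ be the diagonal matrices with entries $\kappa-x_n$, $\gamma_n$ and $t_n$. Since $x_n=2\kappa t_n^2/(1+t_n^2)$ and $\gamma_n=2\kappa t_n/(1+t_n^2)$, one checks entry by entry that
\[
iy'=\Lambda y-\kappa y^*,\qquad iK'-[\Lambda,K]=2i\kappa\,y^*y^T,\qquad id'+(\Lambda-\kappa)d=2i\kappa y .
\]
Differentiating $G\psi=y$ and using the first two identities gives
\[
G(i\psi'-\Lambda\psi+\kappa\psi^*)=-2i\kappa(y^T\psi)y^*,
\]
that is, $i\psi'=\Lambda\psi-W\psi^*$. The third identity then gives $i\chi'=\kappa\chi-W\chi^*$. Thus all the FF equations hold.

For the SH equation we use $K'=\Gamma K+K\Gamma$ and $T^{-1}K+KT^{-1}=dd^T$. Multiply each by $\psi^T$ on the left and by $\psi$ on the right, and insert $K\psi=y-\psi$ and $T^{-1}y=d+iy$. This yields
\begin{equation}\label{trace}
iW'=-4\kappa\sum_n\gamma_n\psi_n^2,\qquad \kappa\chi^2=W-2\kappa\sum_n\psi_n^2/t_n .
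\end{equation}
Hence $\sum_{n=0}^Nq_n^2=\alpha W+4\kappa\sum_n\gamma_n\psi_n^2=\alpha W-iW'$, as required.

From now on $\gamma=\min_n\gamma_n$. As $\xi\to-\infty$, the solution tends to the background at rate $e^{\gamma\xi}$. For $\xi\to+\infty$, write $K=H\hat KH$ with $H={\rm diag}(h_n)$ and $\hat K$ constant. Then $\psi=H^{-1}(\hat K+H^{-2})^{-1}H^{-1}y=O(e^{-\gamma\xi})$, and $W$ and $\chi$ converge at least as fast. Their limits satisfy $W=\kappa\chi^2$ by Eq.~(\ref{trace}), and $|\chi|=1$ by conservation of power. The background is therefore restored, up to a phase rotation.

Next, we synchronize the sidebands to produce a single large event at $\xi=0$. Define $R(s)$ and $\mu_n$ by
\[
R(s)=\prod_j\frac{s-t_j}{s+t_j}=1-\sum_n\frac{\mu_n}{s+t_n},\qquad
\mu_n=2t_n\prod_{j\ne n}\frac{t_n+t_j}{t_n-t_j}=\frac1{R'(t_n)} .
\]
Take $\theta_n=0$ and $h_n(0)^2=|\mu_n|$, and let $E$ be diagonal with entries ${\rm sgn}\,\mu_n=(-1)^{N-n}$. Partial fractions give
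\[
\sum_m\frac{\mu_m}{(t_n+t_m)(s+t_m)}=\frac{R(s)}{s-t_n}.
\]
Letting $s\to t_j$, $s=i$ and $s=0$, we find at $\xi=0$
\[
KEK=E,\qquad KEy=R(i)y^*,\qquad KEd=-R(0)d .
\]
Thus $GE\psi=KEG\psi=R(i)y^*$, so $E\psi=R(i)\psi^*$. Moreover, $(Ed)^Ty=R(i)-R(0)$ by partial fractions, while $(Ed)^TG\psi=R(i)d^T\psi^*-R(0)d^T\psi$. Equating the two gives $R(0)\chi=R(i)\chi^*$.

Since $R(0)=(-1)^N$ and $|R(i)|=1$, one phase rotation makes $q_n(0)\in i^n\mathbb R$ for every $n$. Then $W(0)$ is real by Eq.~(\ref{trace}). No $q_n(0)$ vanishes, because $q_n$ is a nonzero solution of a homogeneous real-linear equation. Equations (\ref{ode}) are invariant under each sign change $q_n\to-q_n$, so we may take $q_n(0)=|q_n(0)|$ for even $n$ and $q_n(0)=i|q_n(0)|$ for odd $n$. We call this solution the \emph{synchronized breather}.

Its spectrum follows from the Gaudin invariants \cite{yu05,bd12}. For real $x$, set
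\[
A=x-\kappa+\frac\alpha2-\frac12\sum_{n=0}^N\frac{|q_n|^2}{x-x_n},\qquad
B=-W-\frac12\sum_{n=0}^N\frac{q_n^2}{x-x_n}.
\]
Equations (\ref{ode}) imply $A'=2\,{\rm Im}(W^*B)$ and $B'=2i(x-\kappa)B+2iWA$. Hence $F=A^2-|B|^2$ is independent of $\xi$, and on a breather it has its background value,
\begin{equation}\label{F}
F=(x-2\kappa)(x+\alpha/2)^2/x .
\end{equation}
At $\xi=0$ we have $F=f_+f_-$, where
\[
f_\pm=A\pm B=x-\kappa+\frac\alpha2\mp W-\sum_{n\ {\rm even/odd}}\frac{|q_n|^2}{x-x_n}.
\]
Both factors have positive derivative between their poles, so their real zeros are simple. Each therefore vanishes at $x=-\alpha/2$. Each also vanishes at the nonzero poles of the other, since $F$ is regular there. Counting degrees assigns the remaining zero, $2\kappa$, to $f_+$ for even $N$ and to $f_-$ for odd $N$. This determines $f_\pm$. With the convention $x_{N+1}=2\kappa$, their residues give
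\[
|q_n(0)|^2=\Big(x_n+\frac\alpha2\Big)
\prod_{\substack{1\le j\le N+1\\ j-n\ {\rm odd}}}|x_n-x_j|\prod_{\substack{0\le j\le N,\ j\ne n\\ j-n\ {\rm even}}}|x_n-x_j|^{-1}.
\]
Let $p_m$ be the product of the odd integers in $[1,m]$ divided by the product of the even ones, with $p_0=1$. Factoring $x_n-x_j=\Omega^2(n-j)(n+j)/2$, we obtain the coefficients of $U(\tau,0)=\sum_{|n|\le N}U_ne^{in\Omega\tau}$:
\begin{equation}\label{spec}
\frac{|U_n|^2}{u_b^2}=\frac{p_{N-n}\,p_{N+n}}{\nu^2}\Big(1+\frac{n^2\Omega^2}{\alpha}\Big)\times
\begin{cases}\nu^2-n^2,&N-n\ \text{even},\\ 1,&N-n\ \text{odd}.\end{cases}
\end{equation}
The intensity at the origin is $\big(\sum_{n\ \rm even}|U_n|\big)^2+\big(\sum_{n\ \rm odd}|U_n|\big)^2$.

As an example, take exact phase matching, $\alpha=2\kappa$, and $\nu^2=48$, so that $N=6$. For $n=0,\dots,6$, Eq.~(\ref{spec}) gives $0.0977$, $0.0890$, $0.1097$, $0.1057$, $0.1367$, $0.1151$ and $0.1410$. Hence $|U(0,0)|^2\simeq9.8\,u_b^2$, above the Peregrine factor of nine.

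The amplification is unbounded at every mismatch. By Wallis' formula, $p_m\sim\sqrt{2m/\pi}$ for odd $m$ and $p_m\sim\sqrt{2/(\pi m)}$ for even $m$. Let $N\to\infty$ at fixed $\kappa$ and $\alpha$, and put $s=n/N$. The right side of Eq.~(\ref{spec}) is $O(1/N)$ uniformly in $n$. On compact subsets of $|s|<1$ it is asymptotic to $(2/\pi N)(1+4\kappa s^2/\alpha)\sqrt{1-s^2}$. The even and odd sums are then Riemann sums, and
\begin{equation}\label{peak}
\frac{|U(\tau,0)|^2}{Nu_b^2}\to\frac1\pi\Big[\int_{-1}^1\Big(1+\frac{4\kappa s^2}{\alpha}\Big)^{1/2}(1-s^2)^{1/4}\cos(2\sqrt\kappa\,s\tau)\,ds\Big]^2 .
\end{equation}
The central pulse thus keeps a finite width while its intensity grows in proportion to $N$. This order of growth is optimal for $N$ sideband pairs, since conservation of power gives $|U|^2\le(2N+1)(u_b^2+\kappa^2)$.

We now return to the full SHG equations. For $Z=(u,w)$, let $\|Z\|=\sum_k(|u_k|+|w_k|)$; this norm bounds both fields pointwise. Fix $\delta k$, $\beta_2$, $\kappa$ and $\Omega$ as above, and let $Z_0=(U,W)$ be a breather (\ref{NB}). Our main result is the following.

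(i) \emph{For every $L>0$ there is a constant $C$ such that, for all large $|v|$, the solution of Eqs.~(\ref{four}) with input $Z_0(-L)$ satisfies $\|Z-Z_0\|\le C/|v|$ on $|\xi|\le L$.}

(ii) \emph{If $Z_0$ is synchronized, there are constants $c,C>0$ such that, for all large $|v|$, Eqs.~(\ref{four}) have a smooth exact solution satisfying}
\begin{equation}\label{main}
\big\|(e^{-i\varphi}u,e^{-2i\varphi}w)-Z_0\big\|+|\varphi'|\le\frac{C}{|v|}\qquad\text{for }|\xi|\le c|v| ,
\end{equation}
\emph{with a real phase $\varphi(\xi)$ that vanishes at $\xi=0$.}

The phase does not affect the intensities. Statement (ii) goes well beyond the lifetime set by MI, which amplifies a generic error of size $1/|v|$ to order one within a distance of order $\ln|v|$. The exact solution undergoes one large event, and stays near the background on both sides for a distance of order $|v|$. Our proof uses reversibility in the spirit of the modulating pulses of Ref.~\cite{gs01}. For rigorous approximation by Akhmediev breathers in other dispersive systems, see Ref.~\cite{st26}.

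In the proof, all constants are independent of $v$. The linear part of Eqs.~(\ref{four}) preserves $\|\cdot\|$, and this norm is submultiplicative. Gronwall estimates on bounded intervals are therefore uniform in $v$. Define
\begin{equation}\label{corr}
Z_a=Z_0+(0,W_1),\qquad W_1=\sum_{0<|k|\le2N\Omega}\frac{(U^2)_k}{\sigma_k}e^{ik\tau}.
\end{equation}
In this sum $|\sigma_k|\ge|v|\Omega/2$ for large $|v|$, and each $(U^2)_k$ contains a sideband factor. Thus $W_1$ and $W_1'$ are $O(e^{-\gamma|\xi|}/|v|)$. Substituting $Z_a$ into Eqs.~(\ref{four}) leaves only the residuals $W_1U^*$ and $iW_1'$, which have the same size. Gronwall's inequality proves (i).

To prove (ii), note that Eqs.~(\ref{four}) are invariant under the reflection $Z(\tau,\xi)\to Z^*(\pi/\Omega-\tau,-\xi)$. Call a field \emph{symmetric} if its $n$th Fourier coefficients lie in $i^n\mathbb R$. A solution that is symmetric at $\xi=0$ extends by this reflection to negative $\xi$. Both $Z_0(0)$ and $Z_a(0)$ are symmetric, so it suffices to work on $\xi\ge0$ with a symmetric initial error.

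Write $(e^{-i\varphi}u,e^{-2i\varphi}w)=Z_a+e$. Let $a_k$ and $b_k$ be the FF and SH coefficients of $e$, after the constant phase rotation that takes $Z_0(+\infty)$ to $(u_b,\kappa)$. We define the phase by
\[
\varphi'=\ell(e)\equiv\frac{2\,{\rm Re}(u_ba_0+\kappa b_0)}{\alpha+4\kappa},\qquad\varphi(0)=0 .
\]
With ${\cal J}(u,w)=(iu,2iw)$, the error obeys
\begin{equation}\label{err}
e'={\cal A}(\xi)e+r+Q(e).
\end{equation}
Here ${\cal A}e$ is the linearization of Eqs.~(\ref{four}) about $Z_a$, minus $\ell(e){\cal J}Z_a$. The residual satisfies $\int_0^\infty\|r\|\,d\xi\le C/|v|$, and $Q$ is a bounded quadratic map. Also ${\cal A}={\cal A}_\infty+O(e^{-\gamma\xi})$, where ${\cal A}_\infty$ is the same operator on the background.

We first analyze ${\cal A}_\infty$, including the high frequencies at which $\sigma_k$ can be resonant. For $k\neq0$ its equations are
\[
ia_k'=\lambda_ka_k-\kappa a_{-k}^*-u_bb_k,\qquad ib_k'=\sigma_kb_k-2u_ba_k .
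\]
There are three cases.

If $0<|k|\le|v|^{1/2}$, then $\Delta_k=\sigma_k-\lambda_k$ satisfies $|\Delta_k|\ge|v|\Omega/2$. Put $\tilde a_k=a_k+u_bb_k/\Delta_k$ and $\tilde b_k=b_k-2u_ba_k/\Delta_k$. Up to linear terms with coefficients $O(1/|v|)$,
\[
i\tilde a_k'=\lambda_k\tilde a_k-\kappa\tilde a_{-k}^*,\qquad i\tilde b_k'=\sigma_k\tilde b_k .
\]
For $|k|=n\Omega$ with $n\le N$, the FF pair has exponents $\pm\gamma_n$ and two real unstable directions. For $n>N$ we have $|\lambda_k|\ge|\lambda_{(N+1)\Omega}|>\kappa$, so its propagator is bounded uniformly in $k$.

If $|k|>|v|^{1/2}$, then $|\lambda_k|\ge|v|/4$. Put $\tilde a_k=a_k-\kappa a_{-k}^*/(2\lambda_k)$ and $\tilde b_k=b_k$. To the same accuracy,
\[
i\tilde a_k'=\lambda_k\tilde a_k-u_b\tilde b_k,\qquad i\tilde b_k'=\sigma_k\tilde b_k-2u_b\tilde a_k .
\]
This system conserves $2|\tilde a_k|^2+|\tilde b_k|^2$ for any value of $\sigma_k$.

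If $k=0$, write $a_0=a_r+ia_i$ and $b_0=b_r+ib_i$. Then
\[
a_r'=2\kappa a_i-u_bb_i,\quad a_i'=u_b(b_r-\ell),\quad b_r'=\alpha b_i-2u_ba_i,\quad b_i'=2u_ba_r-\alpha b_r-2\kappa\ell .
\]
It follows that $\ell'=0$ and $b_r''=-\alpha(\alpha+4\kappa)(b_r-\ell)$. Hence $b_r$ and $a_i$ are bounded, and so are $a_r$ and $b_i$.

Together, these substitutions define a real-linear map $M=I+O(1/|v|)$ with $M{\cal A}_\infty M^{-1}={\cal A}_0+O(1/|v|)$. The projection $P$ onto the unstable space of ${\cal A}_0$ has real rank $2N$, and
\begin{equation}\label{dich}
\|e^{{\cal A}_0\xi}(I-P)\|+\|e^{-{\cal A}_0\xi}P\|\le C\qquad(\xi\ge0).
\end{equation}

We next find $2N$ symmetric input perturbations with which to control the unstable directions. Consider the linearization of the averaged system (\ref{av}) about $Z_0$. The cosine components obey the linearization of Eqs.~(\ref{ode}). The coefficient $s_n$ of $\sin n\Omega\tau$ obeys the same equation as $q_n$, so ${\rm Im}(q_n^*s_n)$ is constant. The variations $\delta I_n$ of the invariants
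\[
I_n=\mathop{\rm Res}_{x=x_n}F=-|q_n|^2A_n+{\rm Re}\big(q_n^{*2}B_n\big),\qquad1\le n\le N,
\]
are also constant; here $A_n$ and $B_n$ are the regular parts of $A$ and $B$ at $x_n$. Every coefficient in these $2N$ linear functionals contains a factor $q_n$ or $q_n^*$, and so decays exponentially. All of them therefore vanish on a perturbation that grows at most linearly in $\xi$.

Symmetric sine perturbations have $s_n(0)\in i^{n+1}\mathbb R$. On this $N$-dimensional space the functionals ${\rm Im}(q_n^*s_n)$ are independent. For symmetric cosine data, $I_n=-|q_n|^2f_\mp(x_n)$ for even and odd $n$ respectively, and $f_\mp(x_n)=0$ on the breather. Varying the moduli $|q_m(0)|$ at fixed $W(0)$ thus gives
\[
\delta I_n=|q_n|^2\sum_{\substack{0\le m\le N\\ m-n\ {\rm odd}}}\frac{\delta|q_m|^2}{x_n-x_m}.
\]
For each parity of $n$, the sum defines a Cauchy matrix with at least as many columns as rows, which has full row rank. We can therefore choose an $N$-dimensional space of such variations on which the $\delta I_n$ are independent.

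Let $Y$ be the direct sum of these two spaces. It consists of symmetric trigonometric polynomials, has dimension $2N$, and does not depend on $v$. No nonzero input in $Y$ produces a solution of the averaged linearization with at most linear growth on $\xi\ge0$.

We claim that there are $c_1,C_1>0$ such that, for large $|v|$, $L=c_1|v|$ and every integrable $f$, the problem
\begin{equation}\label{bvp}
e'={\cal A}e+f,\qquad e(0)\in Y,\qquad PMe(L)=0
\end{equation}
has a unique solution, and
\begin{equation}\label{green}
\sup_{[0,L]}\|e\|\le C_1\int_0^L\|f\|\,d\xi .
\end{equation}
Let $e$ be any solution. Integrate $(I-P)Me$ forward from a point $\xi_0$, and $PMe$ backward from $L$. By Eq.~(\ref{dich}),
\[
\sup_{[\xi_0,L]}\|e\|\le C\|e(\xi_0)\|+C\big(e^{-\gamma\xi_0}+c_1\big)\sup_{[\xi_0,L]}\|e\|+C\int_0^L\|f\|\,d\xi .
\]
Fix $\xi_0$ large and $c_1$ small, so that the middle term can be absorbed. Gronwall's inequality on $[0,\xi_0]$ then gives
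\begin{equation}\label{apriori}
\sup_{[0,L]}\|e\|\le C\Big(\|e(0)\|+\int_0^L\|f\|\,d\xi\Big).
\end{equation}

If the bound (\ref{green}) failed, there would be solutions $e_j$ with $|v_j|\to\infty$, $\|e_j(0)\|=1$ and $\int\|f_j\|\,d\xi\to0$. Since $Y$ is finite-dimensional, we may assume $e_j(0)\to e_*\in Y$ with $e_*\ne0$. Let $e_\infty$ be the solution with input $e_*$ of the averaged linearization, including the term $-\ell(e){\cal J}Z_0$. It is a trigonometric polynomial in $\tau$. If $V$ is its FF component, add the correction $\sum_{k\ne0}2(UV)_ke^{ik\tau}/\sigma_k$ to its SH component. The result solves $e'={\cal A}e$ up to $O(1/|v_j|)$ on bounded intervals, so $e_j\to e_\infty$ there by Gronwall's inequality.

By Eq.~(\ref{apriori}), $e_\infty$ is bounded on $\xi\ge0$. Then $e_\infty+\big(\int_0^\xi\ell(e_\infty)\,d\xi\big){\cal J}Z_0$ solves the unmodified averaged linearization, starts at $e_*$, and grows at most linearly. This contradicts the choice of $Y$, and proves the bound (\ref{green}). In particular, for $f=0$ the map $e(0)\mapsto PMe(L)$ is injective on $Y$. It acts between spaces of the same dimension $2N$, so it is onto, and the claim follows.

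Finally, let ${\cal L}f$ denote the solution of problem (\ref{bvp}), and take $0<c\le c_1$. Consider the map
\[
e\mapsto{\cal L}\big[r+{\bf 1}_{[0,c|v|]}\,Q(e)\big]
\]
on continuous functions on $[0,L]$. We have $\sup\|{\cal L}r\|\le C_2/|v|$ for some $C_2$. On the ball $\sup\|e\|\le2C_2/|v|$, the Lipschitz constant of the map is at most $C\cdot c|v|\cdot|v|^{-1}=Cc$. For small $c$ this is below $1/2$, so the map is a contraction of the ball into itself. Its fixed point solves Eq.~(\ref{err}) on $[0,c|v|]$, and $\varphi'=\ell(e)=O(1/|v|)$. The data at $\xi=0$ form a trigonometric polynomial, and the quadratic nonlinearity preserves regularity while $\|Z\|$ is bounded, so the solution is smooth. Reflection, with $\varphi$ extended as an odd function, completes the proof of (ii).

The large-walk-off hypothesis is a natural one in experiments. The scaling $Z\to\kappa Z(\sqrt\kappa\,\tau,\kappa\xi)$ shows that the problem depends only on $\beta_2$, $\nu$, $\delta k/\kappa$ and $\epsilon=\sqrt\kappa/|v|$. Hence every phase-matched medium described by Eqs.~(\ref{shg}) with $v\neq0$ supports breathers of every order on a sufficiently weak background. The relative error is $O(\epsilon)$ over a distance of order $1/\epsilon$ nonlinear lengths.

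In physical units, $\epsilon=\sqrt{|\beta_1''|/L_{\rm nl}}\,/\,|v_2^{-1}-v_1^{-1}|$, where $\beta_1''$ is the FF dispersion, $v_{1,2}$ are the group velocities, and $L_{\rm nl}$ is the length corresponding to $1/\kappa$. Representative values for periodically poled LiNbO$_3$ near $1550$~nm are $|\beta_1''|\approx0.1$~ps$^2$/m and a group-velocity mismatch of $0.3$~ps/mm. With $L_{\rm nl}=1$~cm they give $\epsilon\approx10^{-2}$. This is only an indication, since we have not evaluated the constants in Eq.~(\ref{main}), which depend on $N$.

The results have definite limits. They do not cover zero walk-off, the waves are periodic in time rather than rational, and we do not claim that the exact solutions remain near the background for all $\xi$. As with the Akhmediev breather, the background is unstable, so the long quiet interval in (ii) requires a tuned input.

In conclusion, quadratic breathers are not confined to the cascading regime. With dominant walk-off they exist at every phase mismatch and for either sign of dispersion. They have a closed form at every order, an explicit spectrum at synchronization, and a peak intensity that can be made arbitrarily large relative to the background. Exact solutions of the full SHG equations follow them with a proved error bound.

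\end{document}
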